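\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[left=3.5cm, right=3.5cm, top=3cm, bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\TT}{{\mathbb{T}^2}}
\newcommand{\TTf}{{\mathbb{T}_f^2}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\tix}{\tilde{x}}
\newcommand{\tiy}{\tilde{y}}
\newcommand{\tif}{\tilde{f}}
\newcommand{\tm}{\tilde{\mu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
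\newtheorem{problem}{Problem}
\newtheorem*{statement}{Statement (CS)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[$U$-Gibbs rigidity by crossing unstable curves]{$U$-Gibbs measure rigidity for surface endomorphisms by crossing unstable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a one-page proof that an ergodic $u$-Gibbs measure of a partially hyperbolic endomorphism of the 2-torus is absolutely continuous, unless the unstable direction is almost surely determined by the present. This replaces the Eskin--Mirzakhani scheme in the rigidity theorem of Cantarino and Santiago. We fall short of their statement in one respect: we need full support along the fibers of the inverse limit, where they assume only full support on the torus. The lemma through which they use their assumption is false as stated, and we give a counterexample to it. The case of that lemma which they need is equivalent to their theorem, and we leave it open in general. We prove their theorem, with no support assumption, for a family of skew products and for an open set of expanding maps.
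\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A typical measure rigidity theorem starts from an invariant measure that is smooth in one direction and shows that, barring some degeneracy, it is smooth in others. Many recent results of this kind descend from the exponential drift of Yves Benoist and Jean-Fran\c{c}ois Quint \cite{BQ} and from the factorization method of Alex Eskin and Maryam Mirzakhani \cite{EM}.

Aaron Brown and Federico Rodriguez Hertz \cite{BRH} brought these ideas to random dynamics on surfaces, where the degeneracy is a non-random stable direction. For $u$-Gibbs measures the method was developed by Asaf Katz \cite{Katz} and, in low regularity, by S\'ebastien Alvarez, Martin Leguil, Davi Obata and Bruno Santiago \cite{ALOS}. Marisa Cantarino and Santiago \cite{CS} then treated partially hyperbolic endomorphisms of $\TT$. Their argument uses Lyapunov norms, normal forms, leaf-wise measures, stopping times and matched $Y$-configurations.

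Absolute continuity can also be approached through $L^2$ estimates. Masato Tsujii \cite{Tsujii} did so for the same class of maps, under a generic quantitative transversality condition. See \cite{BLOR} for random surface dynamics. Finally, there is a purely geometric fact, going back to Giovanni Alberti, Marianna Cs\"ornyei and David Preiss \cite{ACP}: a planar measure that decomposes into length measures along each of two transverse families of curves is absolutely continuous. David Bate and Tuomas Orponen \cite{BO} gave a quantitative version.

The observation of this paper is that the different pasts of an endomorphism supply two such families \emph{in the same surface}. The geometric fact, which we prove from scratch in the form we need, then does the work of the entire drift argument of \cite{CS}.

\subsection{Statement of the main result}

Let $f$ be a $C^2$ local diffeomorphism of the flat torus $\TT$. It is \emph{partially hyperbolic} if, for some $\ell\geq1$ and $\sigma>1$, there is a continuous field of closed cones $\cC^u_x$ such that
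\begin{equation}\label{eq:ph}
Df^\ell(x)v\in\operatorname{Int}\cC^u_{f^\ell(x)}\quad\text{and}\quad\|Df^\ell(x)v\|\geq\sigma\|v\|\qquad\text{for all }v\in\cC^u_x\setminus\{0\}.
\end{equation}
It is \emph{strongly transitive} if finitely many forward images of any non-empty open set cover $\TT$.

Each full orbit $\tix=(x_i)_{i\in\Z}$ carries an unstable line $E^u(\tix)$ and a center line $E^c(x_0)$. Write $\Sigma(x)$ for the \emph{fiber} of orbits with $x_0=x$. The map is \emph{special} if $E^u$ is constant on every fiber.

An invariant probability $\mu$ lifts to a measure $\tm$ on orbits, and we denote by $\tm_x$ the conditional measure of $\tm$ on $\Sigma(x)$. We call $\mu$ a \emph{$u$-Gibbs measure} if $\tm$ has absolutely continuous conditionals on unstable leaves (see Section~\ref{sec:gibbs}). Its \emph{center exponent} is $L^c(\mu)=\int\log\|Df|_{E^c}\|\,d\mu$.

\begin{definition}
The measure $\mu$ is \emph{special} if, for $\mu$-almost every $x$, the line $E^u$ is $\tm_x$-almost everywhere constant.
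\end{definition}

In the language of \cite{CS}, this says that the non-transversality set has full measure.

\begin{maintheorem}\label{thm:main}
Let $\mu$ be an ergodic $u$-Gibbs measure of a $C^2$ partially hyperbolic endomorphism $f$ of $\TT$. If $\mu$ is not special, then it is absolutely continuous. If moreover $f$ is strongly transitive and $L^c(\mu)>0$, then $\mu$ is equivalent to Lebesgue measure and is the only absolutely continuous invariant probability.
\end{maintheorem}

The first assertion needs no hypothesis on the exponent, the support or transitivity.

\subsection{The full support assumption}

The main theorem of \cite{CS} reads as follows.

\begin{statement}
If a $C^2$ partially hyperbolic endomorphism of $\TT$ is strongly transitive and not special, then any ergodic $u$-Gibbs measure $\mu$ with $L^c(\mu)>0$ and $\supp\mu=\TT$ is its unique absolutely continuous invariant probability.
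\end{statement}

The proof in \cite{CS} has two parts. First, their Lemma~4.4 is used to conclude that a fully supported ergodic measure of such a map is not special. This is the only use of full support. The rest of the proof deduces the conclusion from there, and Theorem~\ref{thm:main} replaces all of it.

Thus Theorem~\ref{thm:main} and that lemma would give (CS) at once. However, the lemma is stated and argued for arbitrary ergodic measures, and in that generality it is false (Example~\ref{ex:counter}). We have not found a proof of it for $u$-Gibbs measures. \textbf{So we do not prove (CS) at full strength.} We prove it with full support required along the fibers, and we show that this requirement is necessary for the conclusion.

\begin{corollary}\label{cor:main}
Let $f$ be $C^2$, partially hyperbolic, strongly transitive and not special. For an ergodic $u$-Gibbs measure $\mu$ with $L^c(\mu)>0$, the following are equivalent:
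\begin{enumerate}
\item $\supp\tm_x=\Sigma(x)$ for $\mu$-almost every $x$;
\item $\mu$ is not special;
\item $\mu$ is the unique absolutely continuous invariant probability.
\end{enumerate}
\end{corollary}

The measure in Example~\ref{ex:counter} is not $u$-Gibbs, so it does not refute (CS). By the corollary, (CS) is equivalent to a positive answer to the following question.

\begin{problem}\label{prob}
In the setting of Corollary~\ref{cor:main}, does $\supp\mu=\TT$ imply that $\mu$ is not special?
\end{problem}

\subsection{Some applications}

For two classes of maps we settle Problem~\ref{prob} and obtain (CS), even without its support assumption. Call $f$ \emph{uniformly expanding} if some iterate expands all non-zero vectors. Such a map is strongly transitive, and all its center exponents are positive.

\begin{maintheorem}\label{thm:appl}
Let $f$ be a $C^2$ endomorphism of one of the following types.
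\begin{enumerate}
\item[(a)] A non-special skew product $f(s,t)=(as,\,bt+\varphi(s))$, where $a>b\geq2$ are integers and $\varphi:\R/\Z\to\R$.
\item[(b)] A uniformly expanding map satisfying \eqref{eq:ph} such that, for every $x$, each line in $T_x\TT$ lies in $Df^\ell(y)\cC^u_y$ for fewer than $\sigma$ points $y\in f^{-\ell}(x)$.
\end{enumerate}
Then every ergodic $u$-Gibbs measure of $f$ is the unique absolutely continuous invariant probability.
\end{maintheorem}

Condition (b) is modelled on the transversality conditions of \cite{Tsujii}. It is $C^1$ open, since the cones are closed and $\sigma$ may be decreased slightly. Example~\ref{ex:open} satisfies it and has irreducible linear part.

\subsection{An idea of the crossing argument}

Suppose that $\mu$ is not special.
\begin{itemize}
\item Sort the orbits by unstable direction. This gives two pieces $\nu_1,\nu_2$ of $\mu$, carried by transverse families of curves, which are not mutually singular.
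\item Choose one point at random on each of two transverse curves. The points are $r$-close only if both lie in certain intervals of length $O(r)$. This has probability $O(r^2)$.
\item The same bound holds for two independent points of the common part of $\nu_1$ and $\nu_2$. This forces the common part to be absolutely continuous, and ergodicity extends the conclusion to $\mu$.
\end{itemize}
The second step is also the elementary estimate behind \cite{Tsujii}. There one must control tangent pairs of curves as well, which calls for quantitative transversality. Passing to the common part removes those pairs.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and proves two standard lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:crossing}. The remaining sections concern its hypothesis. Section~\ref{sec:fibers} contains the proof of Corollary~\ref{cor:main} and the counterexample, and Section~\ref{sec:counting} proves Theorem~\ref{thm:appl}.

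\section{Partially hyperbolic endomorphisms and their measures}
\label{sec:prelim}

All tangent spaces are identified with $\R^2$. For nearby $p,q\in\TT$, the shortest vector from $p$ to $q$ is written $q-p$. Angles between lines lie in $[0,\pi/2]$, and $B(x,r)$ is a closed ball.

\subsection{The inverse limit}

We recall some standard facts; see \cite{QXZ}. The space $\TTf$ of full orbits is compact in the product topology. Let $\tif$ be the shift and $\pi(\tix)=x_0$. Since $f$ is a covering map, $\pi$ is a locally trivial bundle with fibers $\Sigma(x)$. Every $f$-invariant probability $\mu$ has a unique $\tif$-invariant lift $\tm$, which is ergodic when $\mu$ is.

The splitting $E^c(x_0)\oplus E^u(\tix)$ is continuous, invariant and dominated. The bundle $E^u$ is tangent to an invariant lamination of $\TTf$ by curves, which $\tif^{-1}$ contracts exponentially. An \emph{unstable arc} is a compact arc in a leaf, and its length is that of its projection.

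Short unstable arcs have small diameter in $\TTf$. So for $0<\theta\leq\pi/3$ there is $\delta(\theta)\in(0,1/10)$ such that $E^u$ varies by at most $\theta$ along any unstable arc of length at most $\delta(\theta)$. Let $\tix\neq\tiy$ be points of such an arc, at distance $d^u(\tix,\tiy)$ along it. Integrating the unit tangent vector gives
\begin{equation}\label{eq:chord}
\angle\big(\R(y_0-x_0),E^u(\tix)\big)\leq\theta\qquad\text{and}\qquad d^u(\tix,\tiy)\leq2\,d(x_0,y_0).
\end{equation}

\subsection{$u$-Gibbs measures}
\label{sec:gibbs}

A measurable partition $\xi$ of $\TTf$ is \emph{$u$-subordinate} if, for almost every $\tix$, the atom $\xi(\tix)$ lies in an unstable arc that projects injectively, and contains a neighborhood of $\tix$ in its leaf. There are such partitions with arcs of bounded length \cite[\S IX.2.2]{QXZ}. Pulling back by $\tif$, we can make the arcs as short as we like, and we always take them shorter than $\delta(\pi/3)$.

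Write $\tm_P$ for the conditional measure on an atom $P$. The measure $\mu$ is \emph{$u$-Gibbs} if, for every $u$-subordinate partition, almost every $\pi_*\tm_P$ is absolutely continuous with respect to length on the projected arc. We use this property only through the next lemma.

\begin{lemma}\label{lem:linear}
If $\mu$ is $u$-Gibbs, then the sets
\[
G_k=\big\{\tix:\ \pi_*\tm_{\xi(\tix)}(B(x_0,r))\leq kr\ \text{ for all }r>0\big\},\qquad k\geq 1,
\]
increase to a set of full $\tm$-measure.
\end{lemma}

\begin{proof}
They are measurable, because it suffices to test rational $r$. By \eqref{eq:chord}, the ball $B(x_0,r)$ meets the projected arc inside an interval of radius $2r$ around $x_0$. By the Lebesgue differentiation theorem, $r^{-1}\pi_*\tm_P(B(x_0,r))$ therefore stays bounded as $r\to0$, for $\tm_P$-almost every $\tix$. It is also at most $1/r$ for every $r$.
\end{proof}

\subsection{Inverse branches}

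The following classical estimate from Pesin theory is needed only for the second assertion of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:branches}
Let $\mu$ be ergodic with $L^c(\mu)>0$. There are $N\geq1$, $C>1$, an open disc $U$ and a set $\Lambda\subset\pi^{-1}(U)$ with $\tm(\Lambda)>0$ such that the following holds. For $\tix\in\Lambda$ and $n\geq0$, the inverse branch $g_{\tix,n}$ of $f^{nN}$ on $U$ that sends $x_0$ to $x_{-nN}$ satisfies
\[
\diam g_{\tix,n}(U)\leq2^{-n}\qquad\text{and}\qquad\sup_U|\det Dg_{\tix,n}|\leq C\inf_U|\det Dg_{\tix,n}|.
\]
\end{lemma}

\begin{proof}
By domination there is $C_0$ with $\|Df^N(x)^{-1}\|\leq C_0/\|Df^N(x)|_{E^c}\|$ for all $x$ and $N$. Fix $N$ with $C_0e^{-NL^c(\mu)}<1/4$, and put $F=f^N$. Since $E^c$ is a line, Birkhoff's theorem for $\tif^{-1}$ gives $C_1\geq1$ and a set $\Lambda_0$ of positive measure on which
\[
\prod_{j=1}^n\|DF(x_{-jN})^{-1}\|\leq C_14^{-n}\qquad\text{for all }n\geq0.
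\]
Choose $\eps<1/4$ such that every inverse branch $h$ of $F$ on a ball $B(z,\eps)$ satisfies $\sup\|Dh\|\leq2\|Dh(z)\|$. For $\tix\in\Lambda_0$, define the branches $g_{\tix,n}$ on $D=B(x_0,\eps/C_1)$. Then
\[
\sup_D\|Dg_{\tix,n}\|\leq2^n\prod_{j=1}^n\|DF(x_{-jN})^{-1}\|\leq C_12^{-n}.
\]
This follows by induction: the bound for $n$ gives $g_{\tix,n}(D)\subset B(x_{-nN},2^{-n}\eps)$, so the choice of $\eps$ applies to the next branch. The diameters of these images are summable and $\log|\det DF|$ is Lipschitz, which gives the distortion bound. Finally, take a disc $U$ of radius $\eps/(2C_1)$ such that $\Lambda=\Lambda_0\cap\pi^{-1}(U)$ has positive measure.
\end{proof}

\section{Absolute continuity: the crossing argument}
\label{sec:crossing}

\subsection{Two transverse families of curves}

\begin{lemma}\label{lem:crossing}
An ergodic $u$-Gibbs measure $\mu$ that is not special is absolutely continuous.
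\end{lemma}

\begin{proof}
\emph{First step: two pieces of $\mu$ that overlap.} For a positive measure set of points $x$, the law of $E^u$ under $\tm_x$ has at least two points in its support. There are only countably many intervals of directions with rational endpoints. Hence there are disjoint closed intervals of directions $I_1,I_2$ such that, for a positive measure set of $x$, this law gives positive mass to both.

Let $3\theta$ be the angular distance between $I_1$ and $I_2$. Take a $u$-subordinate partition $\xi$ with arcs shorter than $\delta(\theta)$. For $i=1,2$, put
\[
A_i=\{\tix\in G_k:E^u(\tix)\in I_i\},\qquad\nu_i=\pi_*(\tm|_{A_i}).
\]
Then $\nu_i=\phi_i\mu$ with $\phi_i(x)=\tm_x(A_i)$. By Lemma~\ref{lem:linear} we can fix $k$ so large that
\[
\eta=\min(\phi_1,\phi_2)\,\mu
\]
is not zero. Note that $\eta\leq\nu_1$ and $\eta\leq\nu_2$.

\smallskip
\emph{Second step: close pairs are rare.} For $r<1/10$, let $D_r=\{(p,q):d(p,q)\leq r\}$ and $R=2r/\sin\theta$. Fix two atoms $P_1,P_2$ of $\xi$, and consider
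\[
T=\{(\tix,\tiy)\in(P_1\cap A_1)\times(P_2\cap A_2):\ (x_0,y_0)\in D_r\}.
\]
Suppose that $T$ is non-empty, and fix $(\tix,\tiy)\in T$. For any $(\tix',\tiy')\in T$, the vectors $u=x_0'-x_0$ and $v=y_0'-y_0$ satisfy $\|u-v\|\leq2r$. By \eqref{eq:chord}, either one of them vanishes or they span lines at angle at least $\theta$. In both cases
\[
\max(\|u\|,\|v\|)\sin\theta\leq\|u-v\|\leq 2r.
\]
So $T$ projects into $B(x_0,R)\times B(y_0,R)$. Since $\tix,\tiy\in G_k$, we get $(\tm_{P_1}\times\tm_{P_2})(T)\leq(kR)^2$. Integrating over $P_1$ and $P_2$ yields
\begin{equation}\label{eq:pairs}
(\eta\times\eta)(D_r)\leq(\nu_1\times\nu_2)(D_r)\leq Cr^2,\qquad C=(2k/\sin\theta)^2.
\end{equation}

\smallskip
\emph{Third step: conclusion.} Partition $\TT$ into dyadic squares $Q$ of side $2^{-n}$, with $n$ large. By \eqref{eq:pairs} we have $\sum_Q\eta(Q)^2\leq2C\,4^{-n}$. If $E$ is a union of $j$ of these squares, the Cauchy--Schwarz inequality gives
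\[
\eta(E)^2\leq2Cj\,4^{-n}=2C\Leb(E).
\]
The inequality $\eta(E)^2\leq2C\Leb(E)$ passes to open sets by increasing unions, and to Borel sets by outer regularity. Thus $\eta\ll\Leb$.

Now let $\Leb(Z)=0$. As $f$ is a local diffeomorphism, $Z'=\bigcup_{n\geq0}f^{-n}(Z)$ is Lebesgue null, so $\eta(Z')=0$. If $\mu(Z)$ were positive, ergodicity would give $\mu(Z')=1$, and then $\eta=0$. Therefore $\mu(Z)=0$.
\end{proof}

\subsection{Equivalence with Lebesgue measure}

The next lemma is a variant of the usual density argument for non-uniformly expanding maps; compare \cite{ABV}.

\begin{lemma}\label{lem:equiv}
Let $f$ be strongly transitive, and let $\mu\ll\Leb$ be ergodic with $L^c(\mu)>0$. Then $\Leb\ll\mu$.
\end{lemma}

\begin{proof}
Let $\mu(Z)=0$, and put $Z'=\bigcup_{n\geq0}f^{-n}(Z)$. Then $\mu(Z')=0$ and $f^{-1}(Z')\subset Z'$. With the notation of Lemma~\ref{lem:branches}, choose a compact set $K$, disjoint from $Z'$, with $\mu(K)>1-\tm(\Lambda)/2$. Define
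\[
V_n=\bigcup\{g_{\tix,n}(U):\ \tix\in\Lambda,\ x_{-nN}\in K\}.
\]
By invariance,
\[
\mu(V_n)\geq\tm\{\tix\in\Lambda:x_{-nN}\in K\}\geq\tm(\Lambda)/2.
\]
Since $\mu\ll\Leb$, there is $c>0$ with $\Leb(V_n)\geq c$ for all $n$.

Distinct inverse branches of $f^{nN}$ on $U$ have disjoint images, and each of them maps $U\cap Z'$ into $Z'$. The distortion bound therefore gives
\[
\Leb(V_n\setminus K)\geq\Leb(V_n\cap Z')\geq\frac cC\cdot\frac{\Leb(U\cap Z')}{\Leb(U)}.
\]
The left side tends to zero, because $V_n$ lies in the $2^{-n}$-neighborhood of the compact set $K$. Hence $\Leb(U\cap Z')=0$. It follows that each set $Z\cap f^n(U)\subset f^n(U\cap Z')$ is Lebesgue null. By strong transitivity these sets cover $Z$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:crossing} is the first assertion. Under the additional hypotheses, Lemma~\ref{lem:equiv} shows that $\mu$ is equivalent to $\Leb$. Any absolutely continuous invariant probability is then absolutely continuous with respect to the ergodic measure $\mu$, so it equals $\mu$.\qed

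\section{Transversality and support along fibers}
\label{sec:fibers}

\subsection{Full support in the fibers}

The following topological fact is contained in \cite[Lemmas 4.1 and 4.2]{CS}. We include a proof.

\begin{lemma}\label{lem:top}
If $f$ is strongly transitive and not special, then $E^u$ is non-constant on every non-empty open subset of every fiber.
\end{lemma}

\begin{proof}
Let $O$ be the set of points $x$ such that $E^u$ is non-constant on $\Sigma(x)$. It is non-empty by assumption. It is open because $\pi$ is locally trivial and $E^u$ is continuous. Since $Df$ is invertible, $f(O)\subset O$. Strong transitivity now gives $O=\TT$. A non-empty open subset of $\Sigma(x)$ contains a set $\tif^n(\Sigma(y))$ with $f^n(y)=x$, and $E^u$ is non-constant there because $y\in O$.
\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:main}}

A continuous function that is almost everywhere constant is constant on the support. So (1) implies (2) by Lemma~\ref{lem:top}. Theorem~\ref{thm:main} shows that (2) implies (3).

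Assume (3). By Lemma~\ref{lem:equiv}, the density $\rho$ of $\mu$ is positive Lebesgue almost everywhere. For almost every $x$, all $n$ and all $y\in f^{-n}(x)$, a change of variables gives
\[
\tm_x\{x_{-n}=y\}=\frac{\rho(y)}{\rho(x)\,|\det Df^n(y)|}>0.
\]
These sets form a basis of the topology of $\Sigma(x)$, so (1) holds.\qed

\subsection{Full support in the torus}

Consider a skew product $f(s,t)=(as,bt+\varphi(s))$ with integers $a>b\geq2$. It is uniformly expanding, and it is partially hyperbolic for any wide enough cone about the horizontal. Its derivative sends the slope $S$ to $(\varphi'(s)+bS)/a$. Writing $x_i=(s_i,t_i)$, the slope of $E^u(\tix)$ is therefore
\begin{equation}\label{eq:slope}
S(\tix)=\frac1a\sum_{n\geq1}\Big(\frac ba\Big)^{n-1}\varphi'(s_{-n}).
\end{equation}

Lemma~4.4 of \cite{CS} concerns a strongly transitive non-special map and an ergodic measure $\mu$, explicitly not assumed to be $u$-Gibbs. It asserts that $\supp\tm$ has empty interior whenever $\mu$ is special. Here is a counterexample.

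\begin{example}\label{ex:counter}
Take $a=3$, $b=2$ and $\varphi(s)=\sin2\pi s$. Over the point $(0,0)$, the constant past has a strictly larger slope \eqref{eq:slope} than any past with $s_{-1}\neq0$. So $f$ is not special.

The homeomorphism $(s,t)\mapsto\big(s,\,t+\sum_{n\geq0}2^{-n-1}\varphi(3^ns)\big)$ conjugates $f$ to $(s,t)\mapsto(3s,2t)$. Hence $f$ is a topological factor of the full shift on six symbols. That shift has an ergodic measure with full support and zero entropy; such measures are even generic \cite{Sigmund}. Its image $\mu$ on $\TT$ has the same three properties.

A transformation with zero entropy is invertible almost everywhere. So almost every $\tm_x$ is a Dirac mass, and $\mu$ is special. On the other hand, every non-empty open subset of $\TTf$ contains a set $\{x_{-n}\in V\}$ with $V$ open and non-empty, and this set has measure $\mu(V)>0$. Thus $\supp\tm=\TTf$.
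\end{example}

The step that fails in \cite{CS} is the following. For a special measure, the identity $\tm_{z_0}\{E^u\neq E^u(\tilde z)\}=0$ holds for $\tm$-almost every $\tilde z$. It is applied there to the points $\tilde z$ of a single local center-unstable leaf, and such a leaf may be $\tm$-null.

\section{Excluding special measures: the counting argument}
\label{sec:counting}

In this section $f$ is uniformly expanding and partially hyperbolic, $\mu$ is an ergodic $u$-Gibbs measure, and $\xi$ is a $u$-subordinate partition. The $u$-Gibbs property forces $\mu$ to use many pasts of each point. If $\mu$ is special, they all have the same unstable direction.

\subsection{Pasts with a given direction}

For a finite Borel partition $\alpha$ of $\TT$, put $\alpha^n=\bigvee_{j=0}^{n-1}f^{-j}\alpha$ and
\[
M_n(\alpha)=\max_{x,L}\ \card\{\alpha^n(x_{-n}):\ \tix\in\Sigma(x),\ E^u(\tix)=L\},
\]
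where $L$ ranges over all lines. The next proof combines the entropy bound of \cite{LS} with the asymptotic independence of past and future, an elementary case of the idea in \cite{BPS}.

\begin{lemma}\label{lem:count}
Suppose that, for some $C,\kappa>1$,
\begin{equation}\label{eq:small}
\diam(\pi(P)\cap A)\leq C\kappa^{-n}\qquad\text{for almost every }P\in\xi,\text{ all }n\text{ and all }A\in\alpha^n.
\end{equation}
If $\mu$ is special, then $\liminf_nM_n(\alpha)^{1/n}\geq\kappa$.
\end{lemma}

\begin{proof}
Fix $k$ with $\tm(G_k)>1/2$. Applying \eqref{eq:small} on each atom and integrating, we get $\tm(G_k\cap\pi^{-1}A)\leq kC\kappa^{-n}$ for $A\in\alpha^n$. So at least $\kappa^n/(4kC)$ elements of $\alpha^n$ are needed to cover a set of $\mu$-measure $3/4$. The Shannon--McMillan--Breiman theorem then gives $h_\mu(f,\alpha)\geq\log\kappa$.

Let $\cB$ be the Borel $\sigma$-algebra. Since $f$ is expanding, $\alpha$ has a finite refinement $\beta$ that is a one-sided generator. Then $H(\beta^n\mid f^{-n}\cB)=nh_\mu(f,\beta)$. Mutual information increases under refinement, so
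\[
H(\alpha^n)-H(\alpha^n\mid f^{-n}\cB)\leq H(\beta^n)-H(\beta^n\mid f^{-n}\cB)=o(n).
\]
Now $H(\alpha^n\mid f^{-n}\cB)$ is the average over $x$ of the entropy of $\alpha^n(x_{-n})$ under $\tm_x$. If $\mu$ is special, it is at most $\log M_n(\alpha)$. Hence
\[
n\log\kappa\leq H(\alpha^n)\leq\log M_n(\alpha)+o(n).\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:appl}}

By Theorem~\ref{thm:main}, it is enough to show that $\mu$ is not special.

\emph{Case} (a). Let $\alpha$ be the partition into the strips $j/a\leq s<(j+1)/a$. Unstable arcs are graphs of bounded slope over the $s$-axis, so \eqref{eq:small} holds with $\kappa=a$.

Let $\Delta(s)$ be the diameter of the set of slopes \eqref{eq:slope} with $s_0=s$. The function $\Delta$ is continuous, and it is positive by Lemma~\ref{lem:top}. Choose $N$ so that $\omega=(b/a)^N\max\Delta$ satisfies $2\omega<\min\Delta$. Two orbits with the same $s_{-N}$ have slopes differing by at most $\omega$.

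Fix $s_0$ and a slope $S$. If all $a^N$ values of $s_{-N}$ occurred for orbits of slope $S$, then every slope over $s_0$ would be within $\omega$ of $S$. This would give $\Delta(s_0)\leq2\omega$, which is false. So at most $a^N-1$ values occur.

By \eqref{eq:slope}, the values of $s_{-N}$ and $S(\tix)$ determine $S(\tif^{-N}\tix)$, so the count can be iterated. We obtain $M_{nN}(\alpha)\leq(a^N-1)^n$. By Lemma~\ref{lem:count}, $\mu$ is not special.

\emph{Case} (b). Put $\delta_1=\delta(\pi/3)/\max\|Df\|$. Take $\xi$ with arcs shorter than $\delta_1$, and $\alpha$ with diameter less than $\delta_1/2$. Suppose that an unstable arc has length at most $\delta_1$, and that the endpoints of its image project into one element of $\alpha$. Then \eqref{eq:chord} applies to the image and shows that it too has length at most $\delta_1$. By induction, the arc joining two points of $P\cap\pi^{-1}A$, with $A\in\alpha^n$, still has length at most $\delta_1$ after $n-1$ iterations. This gives \eqref{eq:small} with $\kappa=\sigma^{1/\ell}$.

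Let $M$ be the largest integer smaller than $\sigma$. Since $E^u(\tix)\subset Df^\ell(x_{-\ell})\cC^u_{x_{-\ell}}$, the pair $(x_0,E^u(\tix))$ leaves at most $M$ choices for $x_{-\ell}$. Each choice determines $E^u(\tif^{-\ell}\tix)$. Hence $M_{n\ell}(\alpha)\leq M^n$, and Lemma~\ref{lem:count} again shows that $\mu$ is not special.\qed

\begin{example}\label{ex:open}
For a large integer $m$, let
\[
f(s,t)=(ms+t,\ s+2t+\sin2\pi s).
\]
Its linear part has irrational eigenvalues, since $(m-2)^2+4$ is not a square. The map is uniformly expanding, because $Df^{-1}$ tends uniformly to $\operatorname{diag}(0,1/2)$ as $m\to\infty$.

Let $\cC^u$ be the cone of slopes $|S|\leq10/m$. The derivative sends such a slope to
\[
\frac{1+2\pi\cos2\pi s+2S}{m+S}=\frac{1+2\pi\cos2\pi s}{m}+O(m^{-2}).
\]
So \eqref{eq:ph} holds with $\ell=1$ and $\sigma=m/2$. If $Df(s,t)\cC^u$ contains a given line, then $\cos2\pi s$ is confined to an interval of length $O(1/m)$. This confines $s$ to two intervals of length $O(m^{-1/2})$.

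The lift of $f$ to $\R^2$ is injective, and it maps each rectangle of size $\frac1{4m}\times\frac18$ to a set of diameter less than $1$. So $f$ is injective on such rectangles. Hence only $O(\sqrt m)$ preimages of a given point have $s$ in those two intervals, and (b) holds for large $m$.
\end{example}

\end{document}
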